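\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Random products of conditional expectations]{A maximal theorem for random products of conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,A_2,\ldots$ be conditional expectations and let $f\in L^p$, with $1<p<\infty$. The products $A_n\cdots A_1f$ are known to converge almost everywhere when the factors are repeated periodically, and they may diverge when the order is arbitrary. We prove that they converge almost everywhere, with probability one, when the factors are drawn independently from any fixed law. They satisfy maximal and variational inequalities whose constants do not depend on that law.
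\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mu)$ be a $\sigma$-finite measure space such that $L^1(X)$ is separable. Given conditional expectations $A_1,A_2,\ldots$ on $X$ and a function $f\in L^p(X)$, consider
\begin{equation}\label{Prod}
F_0=f,\qquad F_n=A_n\cdots A_1f\quad(n\geq1).
\end{equation}
When two conditional expectations alternate, $F_n$ converges almost everywhere for $1<p<\infty$, by the work of Burkholder and Chow \cite{BC}, Stein \cite{St2} and Rota \cite{Ro}. Burkholder's conjecture that this persists for any periodic sequence was proved by Delyon and Delyon \cite{DD} for $p=2$ and by Cohen \cite{Co} for $1<p<\infty$. See \cite{CCL} for powers of convex combinations of such products. For finitely many factors taken in an arbitrary order, weak convergence in $L^2$ survives \cite{AA}, but Komisarski \cite{Ko} showed that norm convergence does not.

This paper is about the case when the factors are independent and identically distributed. Then $F_n$ is, for instance, the density of a random scan Gibbs sampler conditioned on its scan, or the state of a randomized averaging algorithm. As far as we know, almost everywhere convergence has been open in this case, even for three factors chosen with equal probabilities. We prove it for an arbitrary law, possibly with infinite support.

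\bigskip
We need a few definitions. A \emph{sub-Markov operator} is a positivity preserving linear map on $L^1(X)\cap L^\infty(X)$ which is contractive for both norms. It extends to a contraction of every $L^p(X)$, $1\leq p<\infty$, whose norm we denote by $\norm{\ }_p$. A \emph{random} sub-Markov operator is a family $A=(A(\omega))_\omega$ of such maps, indexed by a probability space, such that $\omega\mapsto A(\omega)g\in L^2(X)$ is measurable for every $g\in L^2(X)$. Its mean $T=\E A$ is again sub-Markov. Independent copies $A_1,A_2,\ldots$ of $A$ are realized on the infinite product space, which we call $\Omega$.

For a finite or infinite sequence $a=(a_n)_{n\geq0}$ in a normed space, put $a_{-1}=0$ and
$$
V_r(a)=\sup\Bigl(\sum_{j=1}^J\norm{a_{n_j}-a_{n_{j-1}}}^r\Bigr)^{1/r},
$$
the supremum being over all $-1\leq n_0<\cdots<n_J$. This norm dominates $\sup_n\norm{a_n}$, and a scalar sequence with $V_r(a)<\infty$ converges. For a sequence of functions, $V_r$ is computed pointwise.

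\begin{theorem}\label{Main}
Let $A$ be a random conditional expectation or, more generally, a random sub-Markov operator which is selfadjoint and positive semidefinite on $L^2(X)$. Let $A_1,A_2,\ldots$ be independent copies of $A$, let $1<p<\infty$ and $f\in L^p(X)$, and define $F=(F_n)_{n\geq0}$ by \eqref{Prod}.
\begin{itemize}
\item[(i)] We have $\E\norm{\sup_n|F_n|}_p^p\leq C_p\norm{f}_p^p$. More precisely,
$$
\E\norm{V_r(F)}_p^p\leq C_{p,r}\norm{f}_p^p,\qquad r>\max\{p,4/p\}.
$$
\item[(ii)] With probability one, $F_n\to\Pi f$ almost everywhere on $X$. Here $\Pi$ is the extension to $L^p(X)$ of the orthogonal projection onto $\{g\in L^2(X): Ag=g\hbox{ almost surely}\}$.
\end{itemize}
The constants depend neither on $X$ nor on the law of $A$.
\end{theorem}

For a deterministic $A$, the maximal inequality in (i) is Stein's theorem \cite{St2}. The closest random result that we know is Garsia's inequality for random rearrangements of orthogonal series \cite{Ga}, which concerns commuting projections. Our proof recovers it as well, see 4.3.

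Here is an application. In the \emph{averaging process} on a graph \cite{AL}, each edge carries an independent Poisson clock of rate $1$. When a clock rings, the values at the two ends of its edge are replaced by their mean. Suppose that the graph is infinite, connected and of bounded degree, and that the initial values are independent and identically distributed. Gantert and Vilkas \cite{GV} proved convergence in $L^2$ to the common expectation. Elboim, Peres and Peretz \cite{EPP} proved almost sure convergence under a moment condition of order $p>4$. On Cayley graphs we can take any $p>1$.

\begin{corollary}\label{Aver}
Let $(\eta_t)_{t\geq0}$ be the averaging process on a Cayley graph of an infinite, finitely generated group. Assume that the initial values are independent, identically distributed and independent of the clocks, and that $\E|\eta_0(o)|^p<\infty$ for some $p>1$. Then $\eta_t(o)\to\E\eta_0(o)$ almost surely, for every vertex $o$.
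\end{corollary}

The proof of Theorem \ref{Main} goes as follows. Writing $A_m=T+B_m$, we have
$$
F_n=T^nf+\sum_{m=1}^nT^{n-m}B_mF_{m-1}.
$$
If the terms $B_mF_{m-1}$ were independent, the last sum would be controlled by their square function. This is shown in Section 2. In Section 3 we create independence by reserving a random set of times for the outer factor $B_m$ and deleting these times from $F_{m-1}$. To preserve the mean, the remaining noise has to be amplified. The main point is that a projection dissipates enough energy for the square function estimate to survive this amplification. Section 4 contains the proof of Corollary \ref{Aver}, other applications, and examples showing the role of the hypotheses.

We write $\lesssim$ for an inequality up to a constant which depends only on the exponents and on the numbers $K$ and $\theta$ introduced below.

\section{Preparatory results}

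In this section $T$ is a sub-Markov operator such that
\begin{equation}\label{Ritt}
n\norm{T^n-T^{n-1}}_{B(L^2(X))}\leq K,\qquad n\geq1.
\end{equation}
By the spectral theorem, this holds with $K=1$ if $T$ is selfadjoint and positive semidefinite. We rely on the following result from \cite{LMX}.

\begin{proposition}[Le Merdy--Xu]\label{LMX}
For $1<p<\infty$ and $r>2$,
$$
\norm{V_r((T^nh)_{n\geq0})}_p\lesssim\norm{h}_p,\qquad h\in L^p(X).
$$
\end{proposition}

The result of \cite{LMX} applies to any positive contraction of $L^p(X)$ for which $n\norm{T^n-T^{n-1}}_{B(L^p(X))}$ is bounded. That condition follows from \eqref{Ritt} by Blunck's interpolation theorem \cite{Bl}. The constant depends only on $p$, $r$ and $K$, because a countable direct sum of sub-Markov operators satisfying \eqref{Ritt} is another such operator.

We first extend this estimate to square functions.

\begin{lemma}\label{Vector}
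Let $1<p\leq2$ and $r>4/p$. For any finite family $(h_m)_m$ in $L^p(X)$,
$$
\Bignorm{\Bigl(\sum_mV_r((T^nh_m)_{n\geq0})^2\Bigr)^{1/2}}_p
\lesssim\Bignorm{\Bigl(\sum_m|h_m|^2\Bigr)^{1/2}}_p.
$$
\end{lemma}

\begin{proof}
For $p=2$ it suffices to sum over $m$ in Proposition \ref{LMX}. Let $p<2$ and $\rho=rp/2>2$. By monotone convergence we may restrict to $0\leq n\leq N$. For each $m$, fix measurable functions $-1\leq n_0(m,x)\leq\cdots\leq n_{N+1}(m,x)\leq N$. Put $h_{m,n}=T^nh_m$ and $h_{m,-1}=0$, and consider the linear map
$$
\Lambda\bigl((h_m)_m\bigr)(x)=\bigl(h_{m,n_j(m,x)}(x)-h_{m,n_{j-1}(m,x)}(x)\bigr)_{m,j}.
$$
By Proposition \ref{LMX}, it is bounded from $L^p(\ell^p)$ into $L^p(\ell^p(\ell^\rho))$. Since $T$ preserves positivity, each entry is at most $2\sup_nT^n(\max_m|h_m|)$ in modulus. Hence $\Lambda$ is also bounded from $L^p(\ell^\infty)$ into $L^p(\ell^\infty(\ell^\infty))$.

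Interpolating these mixed norms \cite{BP}, with weight $p/2$ on the first estimate, we find that $\Lambda$ is bounded from $L^p(\ell^2)$ into $L^p(\ell^2(\ell^r))$. The bound does not depend on the functions $n_j$, so we may choose them to attain the variations of the given family.
\end{proof}

Let $(\varepsilon_m)_m$ be independent random signs. The next lemma is Kolmogorov's chaining argument after a change of time. Estimates of this kind for Gaussian processes are in \cite{JM}.

\begin{lemma}\label{Chain}
Let $2\leq r<s<\infty$. Let $a^1,\ldots,a^M$ be real sequences indexed by $0\leq n\leq N$. Then
$$
\E\,V_s\Bigl(\sum_m\varepsilon_ma^m\Bigr)^2\lesssim\sum_mV_r(a^m)^2.
$$
\end{lemma}

\begin{proof}
Let $a_n=(a^1_n,\ldots,a^M_n)\in\ell^2_M$. As $r\geq2$, Minkowski's inequality gives $V_r(a)^2\leq\sum_mV_r(a^m)^2$. So it is enough to bound the left-hand side when $V_r(a)=1$.

Let $\tau_{-1}=0$ and $\tau_n=V_r(a_0,\ldots,a_n)^r$. Then $\tau_N=1$ and $\norm{a_n-a_k}^r\leq\tau_n-\tau_k$ for $-1\leq k\leq n$. We can therefore define $b\colon[0,1]\to\ell^2_M$ by $b(\tau_n)=a_n$ and affine interpolation, and we have $\norm{b(v)-b(u)}\leq3|v-u|^{1/r}$. Put
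$$
Y(u)=\sum_m\varepsilon_mb_m(u),\qquad
D_j=\max_{0\leq k<2^j}\bigl|Y((k+1)2^{-j})-Y(k2^{-j})\bigr|.
$$
Choose $q\geq2$ with $1/q<1/r-1/s$. By Khintchine's inequality, $(\E D_j^q)^{1/q}\leq3\sqrt q\,2^{j/q-j/r}$. Hence $Z=\sum_{j\geq0}2^{j/s}D_j$ satisfies $\E Z^2\lesssim1$.

An interval with dyadic endpoints is a union of non-overlapping dyadic intervals, with at most two of each length. Since $Y$ is continuous, it follows that
$$
|Y(v)-Y(u)|\leq2\sum_{j\,:\,2^{-j}\leq|v-u|}D_j\leq2Z|v-u|^{1/s},\qquad u,v\in[0,1].
$$
Thus $V_s((Y(\tau_n))_n)\leq2Z$, which proves the lemma.
\end{proof}

Combining the two lemmas, we can treat convolutions with independent noise.

\begin{proposition}\label{Indep}
Let $1<p\leq2$ and $s>4/p$. Let $\xi_1,\ldots,\xi_N$ be independent, centered, $p$-integrable random variables with values in real $L^p(X)$, and let $G_n=\sum_{m=1}^nT^{n-m}\xi_m$ for $0\leq n\leq N$. Then
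$$
\E\norm{V_s(G)}_p^p\lesssim\E\Bignorm{\Bigl(\sum_m\xi_m^2\Bigr)^{1/2}}_p^p.
$$
\end{proposition}

\begin{proof}
Let $Y^m_n=T^{n-m}\xi_m$ for $n\geq m$ and $Y^m_n=0$ for $n<m$. The $Y^m$ are independent and centered in the Banach space $L^p(X;(\R^{N+1},V_s))$, and $G=\sum_mY^m$. By symmetrization,
$$
\E\norm{V_s(G)}_p^p\leq2^p\,\E\Bignorm{V_s\Bigl(\sum_m\varepsilon_mY^m\Bigr)}_p^p,
$$
where the signs are independent of the $\xi_m$. Choose $r\in(4/p,s)$ and apply Lemma \ref{Chain} for each fixed $x\in X$ and each fixed value of $(\xi_m)_m$. Leading zeros do not change the variation, so $V_r(Y^m)\leq V_r((T^n\xi_m)_{n\geq0})$. Lemma \ref{Vector} now gives the result.
\end{proof}

\section{A variance gap implies variational inequalities}

For any random contraction $A$ of $L^2(X)$ with mean $T$, the variance $\E\norm{Ag-Tg}_2^2$ is at most $\norm{g}_2^2-\norm{Tg}_2^2$. We show that any uniform improvement of this bound is enough.

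\begin{theorem}\label{Main2}
Let $A$ be a random sub-Markov operator whose mean $T$ satisfies \eqref{Ritt}. Assume that for some $\theta<1$,
\begin{equation}\label{Gap}
\E\norm{Ag-Tg}_2^2\leq\theta\bigl(\norm{g}_2^2-\norm{Tg}_2^2\bigr),\qquad g\in L^2(X).
\end{equation}
Then assertions (i) and (ii) of Theorem \ref{Main} hold, with constants depending only on $p$, $r$, $K$ and $\theta$.
\end{theorem}

To check \eqref{Gap}, suppose that for some $k>0$ we have, almost surely,
\begin{equation}\label{Firm}
\norm{g-Ag}_2^2\leq k\bigl(\norm{g}_2^2-\norm{Ag}_2^2\bigr),\qquad g\in L^2(X).
\end{equation}
Writing $\sigma=\E\norm{Ag-Tg}_2^2$, we obtain
$$
\sigma\leq\E\norm{Ag-g}_2^2\leq k\bigl(\norm{g}_2^2-\norm{Tg}_2^2-\sigma\bigr).
$$
So \eqref{Gap} holds with $\theta=k/(k+1)$. A positive semidefinite contraction satisfies $(I-A)^2\leq I-A^2$, which is \eqref{Firm} with $k=1$. Theorem \ref{Main} is therefore a consequence of Theorem \ref{Main2} with $K=1$ and $\theta=\frac12$.

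\begin{proof}[Proof of Theorem \ref{Main2}]
We may assume that $\theta\geq\frac12$ and that $f$ is real valued. Put $B=A-T$ and $B_m=A_m-T$. Until Step 4 we fix $1<p\leq2$, $r>4/p$ and an integer $N\geq1$.

\medskip\noindent
\emph{Step 1. The noise can be amplified.}
We claim that there is $\epsilon\in(0,1)$, depending only on $p$ and $\theta$, such that
\begin{equation}\label{Over}
\E\norm{Tg+(1+\epsilon)Bg}_p^p\leq\norm{g}_p^p,\qquad g\in L^p(X).
\end{equation}
Let $\kappa=\theta^{-1/2}-1\in(0,1)$. For complex $z$, regard $R(z)g=Tg+zBg$ as a function on $\Omega\times X$. Since $\E Bg=0$, we have
$$
\E\norm{R(z)g}_2^2=\norm{Tg}_2^2+|z|^2\,\E\norm{Bg}_2^2.
$$
By \eqref{Gap}, $R(z)$ is a contraction between the $L^2$-spaces when $|z|\leq1+\kappa$. When $0\leq z\leq1$, $R(z)=(1-z)T+zA$ is a contraction between the $L^1$-spaces.

Now let $z(w)=1+\kappa\tan^2(\pi w/4)$. On the strip $0\leq{\rm Re}\,w\leq1$ we have $|z(w)|\leq1+\kappa$, and on the line ${\rm Re}\,w=0$ we have $z(w)\in[0,1]$. Stein's interpolation theorem \cite{St1}, applied to $R(z(w))$ at $w=2-2/p$, gives \eqref{Over} with $1+\epsilon=z(2-2/p)$.

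For real $u,v$, put
$$
\beta(u,v)=|u+v|^p-|u|^p-p|u|^{p-1}{\rm sgn}(u)\,v.
$$
As $p\leq2$, Taylor's formula shows that
\begin{equation}\label{Taylor}
v^2\leq\frac{2}{p(p-1)}\,(|u|+|v|)^{2-p}\,\beta(u,v).
\end{equation}
For real $g$, the function $\phi(z)=\E\norm{Tg+zBg}_p^p$ is convex on $\R$. Because $\E Bg=0$, it has its minimum at $0$, and $\phi(1)-\phi(0)=\E\int_X\beta(Tg,Bg)\,d\mu$. Its slope on $[1+\epsilon/2,1+\epsilon]$ is at least its slope on $[0,1]$. Hence \eqref{Over} yields
\begin{equation}\label{Diss}
\E\norm{Tg+zBg}_p^p\leq\norm{g}_p^p-\frac\epsilon2\,\E\int_X\beta(Tg,Bg)\,d\mu,
\qquad0\leq z\leq1+\frac\epsilon2.
\end{equation}

\medskip\noindent
\emph{Step 2. A square function estimate.}
For a deterministic sequence $z=(z_1,\ldots,z_N)$ in $[0,1+\epsilon/2]$, define
$$
F^z_0=f,\qquad F^z_m=(T+z_mB_m)F^z_{m-1}\quad(1\leq m\leq N).
$$
The choice $z_m=1$ gives back $F$. For $1\leq\lambda\leq1+\epsilon/2$, let
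$$
M(\lambda)=\sup\bigl\{\norm{V_r(F^z)}_{L^p(\Omega\times X)}\,:\,z\in[0,\lambda]^N,\ \norm{f}_p\leq1\bigr\}.
$$
This is a nondecreasing function with $M\geq1$, and it is finite because $N$ is. We have to bound $M(1)$ independently of $N$.

Let $\norm{f}_p\leq1$ and $z\in[0,\lambda]^N$. Put
$$
u_m=TF^z_{m-1},\qquad v_m=B_mF^z_{m-1},\qquad S^z=\Bigl(\sum_{m=1}^Nv_m^2\Bigr)^{1/2},
$$
and $\gamma=1-p/2$. We claim that
\begin{equation}\label{SFE}
\norm{S^z}_{L^p(\Omega\times X)}\lesssim M(\lambda)^\gamma.
\end{equation}
Since $A_m$ is independent of $F^z_{m-1}$, we may apply \eqref{Diss} at each step and sum. This gives
\begin{equation}\label{Energy}
\E\int_X\sum_{m=1}^N\beta(u_m,v_m)\,d\mu\leq\frac2\epsilon.
\end{equation}
We now use a pointwise device from Stein's treatment of $g$-functions for $p<2$ \cite{St3}. Let $U=\max_m|u_m|$. Then $U\leq T(\max_m|F^z_m|)$, so that $\norm{U}_{L^p(\Omega\times X)}\leq M(\lambda)$. By \eqref{Taylor},
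$$
(S^z)^2\lesssim(U+S^z)^{2-p}\sum_m\beta(u_m,v_m).
$$
Raise this to the power $p/2$, integrate, and use H\"older's inequality and \eqref{Energy}. The finite number $y=\norm{S^z}_{L^p(\Omega\times X)}$ then satisfies $y\lesssim(M(\lambda)+y)^\gamma$. If $y\leq M(\lambda)$, this is \eqref{SFE}. Otherwise it gives $y\lesssim1$, and \eqref{SFE} holds because $M(\lambda)\geq1$.

\medskip\noindent
\emph{Step 3. Decoupling.}
We use random selectors, in the manner of Bourgain and Tzafriri \cite{BT}. Let $1\leq\lambda<\lambda'\leq1+\epsilon/2$, let $z\in[0,\lambda]^N$ and let $\norm{f}_p\leq1$. Put $\delta=1-\lambda/\lambda'$. On an auxiliary probability space, take independent variables $\zeta_1,\ldots,\zeta_N$, equal to $1$ with probability $\delta$ and to $0$ otherwise. Set
$$
z'_m=\frac{(1-\zeta_m)z_m}{1-\delta}\in[0,\lambda'].
$$
The $z'_m$ are independent and $\E_\zeta z'_m=z_m$. The function $F^{z'}_{m-1}$ is affine in each of $z'_1,\ldots,z'_{m-1}$ and does not depend on $\zeta_m$. Therefore
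$$
\E_\zeta\bigl[\zeta_mF^{z'}_{m-1}\bigr]=\delta F^z_{m-1}.
$$
The recursion defining $F^z$ gives $F^z_n=T^nf+\sum_{m\leq n}z_mT^{n-m}B_mF^z_{m-1}$. It follows that
\begin{equation}\label{Decouple}
F^z_n=T^nf+\frac1\delta\,\E_\zeta\sum_{m=1}^nT^{n-m}\xi^\zeta_m,
\qquad\xi^\zeta_m=\zeta_mz_mB_mF^{z'}_{m-1}.
\end{equation}

Fix $\zeta$ and condition on the operators $A_k$ with $\zeta_k=0$. These determine the whole sequence $F^{z'}$, because $z'_k=0$ whenever $\zeta_k=1$. Each nonzero $\xi^\zeta_m$ has $\zeta_m=1$, and is then a centered function of $A_m$ alone. Thus the $\xi^\zeta_m$ are conditionally independent and centered, and Proposition \ref{Indep} applies to them. Moreover $(\sum_m(\xi^\zeta_m)^2)^{1/2}\leq2S^{z'}$. By \eqref{SFE}, for every $\zeta$,
$$
\Bignorm{V_r\Bigl(\Bigl(\sum_{m=1}^nT^{n-m}\xi^\zeta_m\Bigr)_{0\leq n\leq N}\Bigr)}_{L^p(\Omega\times X)}\lesssim M(\lambda')^\gamma.
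$$
We insert this in \eqref{Decouple}, using Minkowski's inequality for $\E_\zeta$ and Proposition \ref{LMX} for the term $T^nf$. Since $\delta\geq(\lambda'-\lambda)/2$ and $M\geq1$, we get
\begin{equation}\label{Rec}
M(\lambda)\leq\frac{C}{\lambda'-\lambda}\,M(\lambda')^\gamma,
\end{equation}
where $C\geq1$ depends only on $p$, $r$, $K$ and $\theta$.

Apply \eqref{Rec} to consecutive terms of the sequence $\lambda_j=1+\frac\epsilon2(1-2^{-j})$, $j\geq0$. For every $J\geq1$,
$$
\log M(1)\leq\sum_{j=0}^{J-1}\gamma^j\log\Bigl(\frac{2^{j+2}C}{\epsilon}\Bigr)+\gamma^J\log M(1+\epsilon/2).
$$
As $0\leq\gamma<\frac12$, the last term tends to $0$ and the series converges. Hence $M(1)\lesssim1$. Letting $N\to\infty$ proves (i) for $1<p\leq2$.

\medskip\noindent
\emph{Step 4. Large exponents and the limit.}
Let $2<p<r$. Linearize the variation as in the proof of Lemma \ref{Vector}, with indices $n_j$ depending on $(\omega,x)$. The map $f\mapsto(F_{n_j}-F_{n_{j-1}})_j$ is bounded from $L^2$ into $L^2(\ell^{2r/p})$ by Step 3. It is bounded from $L^\infty$ into $L^\infty(\ell^\infty)$ because the $A_m$ are sub-Markov. By interpolation it is bounded from $L^p$ into $L^p(\ell^r)$. This completes the proof of (i).

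By (i), $F_n$ converges almost everywhere on $\Omega\times X$. To identify the limit, first note that by \eqref{Gap}, $Tg=g$ if and only if $Ag=g$ almost surely. So $\Pi$ is the orthogonal projection onto the kernel of $I-T$. By \eqref{Ritt} and the mean ergodic decomposition, $T^n\to\Pi$ strongly on $L^2(X)$. In particular $\Pi$ is sub-Markov. A vector fixed by a Hilbert space contraction is fixed by its adjoint, so separability gives $B^*\Pi=0$ almost surely. Hence $\Pi B=0$ almost surely.

Let $f\in L^2(X)$. The $v_m=B_mF_{m-1}$ are martingale differences with $\Pi v_m=0$, and $\sum_m\E\norm{v_m}_2^2<\infty$ by \eqref{Energy} with $p=2$. By dominated convergence,
$$
\E\norm{F_n-T^nf}_2^2=\sum_{m=1}^n\E\norm{T^{n-m}v_m}_2^2\longrightarrow0.
$$
The limit of $F_n$ is therefore $\Pi f$. By Fatou's lemma, $f\mapsto\lim_nF_n$ is a contraction from $L^p(X)$ into $L^p(\Omega\times X)$. So the identification extends to all $f\in L^p(X)$ by density, and (ii) follows from Fubini's theorem.
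\end{proof}

\section{Concluding remarks}

\noindent
{\it 4.1 The averaging process.}
We prove Corollary \ref{Aver}. We may assume that $p\leq2$ and $\E\eta_0(o)=0$. Fix $4/p<r<s$, and extend the definition of the variation to functions of $t\geq0$ in the obvious way. Since the degree is bounded, the values at a given vertex up to a given time depend almost surely on finitely many rings. Thus
$$
\eta_t(o)=\sum_vm_t(o,v)\,\eta_0(v),
$$
where $m_t(o,\cdot)$ is a finitely supported probability vector determined by the clocks. Put $w(o,v)=\E\,V_r((m_t(o,v))_t)^p$.

Suppose first that only the clocks in a finite set of edges are kept. The successive rings then produce independent, identically distributed conditional expectations for the counting measure. Theorem \ref{Main}, applied to $f=\delta_v$, bounds the analogue of $\sum_ow(o,v)$ by an absolute multiple of $C_{p,r}$. Exhausting the graph and using Fatou's lemma, we obtain $\sum_ow(o,v)\lesssim1$. On a Cayley graph $w(o,v)$ depends only on $o^{-1}v$, so we also have $\sum_vw(o,v)\lesssim1$.

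Now condition on the clocks, symmetrize the initial values, and apply Lemma \ref{Chain} on bounded time intervals. By monotone convergence, and since $p/2\leq1$,
\begin{align*}
\E\,V_s((\eta_t(o))_t)^p
&\lesssim\E\Bigl(\sum_vV_r((m_t(o,v))_t)^2\,\eta_0(v)^2\Bigr)^{p/2}\\
&\leq\sum_vw(o,v)\,\E|\eta_0(o)|^p<\infty.
\end{align*}
Hence $\eta_t(o)$ converges almost surely. Symmetrization at a single time gives
$$
\E|\eta_t(o)|^p\lesssim\E|\eta_0(o)|^p\sum_v\E\,m_t(o,v)^p.
$$
The $v$-th term of the sum is at most $w(o,v)$. It is also at most $\E\,m_t(o,v)$, which is a transition probability of a symmetric random walk on an infinite connected graph and so tends to $0$. By dominated convergence the sum tends to $0$, and the almost sure limit is $0$.

This argument uses the symmetry of the graph. It does not improve the result of \cite{EPP} on general graphs of bounded degree, and it leaves the case $p=1$ open.

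\smallskip\noindent
{\it 4.2 Other random products.}
Let a countable group act on $X$ by measure preserving transformations, and let $g_1,g_2,\ldots$ be independent group elements with a common symmetric law. The operator $Ah=\frac12(h+h\circ g_1)$ satisfies \eqref{Firm} with $k=1$, by the parallelogram identity. Its mean is selfadjoint and positive semidefinite. By Theorem \ref{Main2}, for every $f\in L^p(X)$, $1<p<\infty$, the averages over subproducts
$$
\frac1{2^n}\sum_{e\in\{0,1\}^n}f(g_1^{e_1}\cdots g_n^{e_n}x)
$$
converge for almost every $x$, with probability one. No amenability or moment assumption is needed.

One can also take for $A$ a random product of at most $k$ conditional expectations, such as a Gibbs sweep in a randomly reshuffled order. Then \eqref{Firm} follows from Pythagoras' theorem and the Cauchy--Schwarz inequality. The numerical range of $A$ lies in a Stolz domain depending only on $k$ \cite{DD,BS}. By convexity so does that of $T$, and this implies \eqref{Ritt}. Thus Theorem \ref{Main2} also covers the periodic products of \cite{DD,Co}.

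\smallskip\noindent
{\it 4.3 Operators which do not preserve positivity.}
When $p=2$, Steps 1 to 3 use the sub-Markov property only through Proposition \ref{LMX}. So (i) holds for $p=2$ and $r>2$ for every random contraction of $L^2(X)$ satisfying \eqref{Gap}, provided that its mean satisfies the conclusion of that proposition on $L^2(X)$.

For example, let $e_1,\ldots,e_k$ be orthonormal, let $Q$ be the projection onto their span, and let $Ah=h-\langle h,e_J\rangle e_J$ with $J$ uniform in $\{1,\ldots,k\}$. Then $T=I-Q/k$, so that $V_r((T^nh)_n)\leq|h|+|Qh|$. If $f=\sum_jc_je_j$, then $f-F_n$ runs through the partial sums of a uniformly random rearrangement of this series. We obtain Garsia's maximal inequality \cite{Ga}, together with a version for the $r$-variation. See \cite{LL} for earlier variational estimates for rearrangements.

\smallskip\noindent
{\it 4.4 The role of the hypotheses.}
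Theorem \ref{Main} is false for $p=1$. If $A$ takes two values, then $F$ is an alternating sequence with repetitions, and Ornstein's counterexample \cite{Or} applies.

Theorem \ref{Main2} is false for $\theta=1$. Let $X=\mathbb Z$ and let $A$ be the shift by $-1$, $0$ or $1$, with probabilities $\frac14$, $\frac12$ and $\frac14$. Its mean is positive semidefinite, but for $f=\delta_0$ recurrence gives $\sup_nF_n\equiv1$.

Finally, the order of the factors cannot be reversed in (i). Let $X=\{0,\ldots,k\}$ with the counting measure, and let $A$ average over $\{0,J\}$, with $J$ uniform in $\{1,\ldots,k\}$. If $j$ is first drawn at time $n$, then $A_1\cdots A_n\delta_0(j)=\frac12$. Hence $\norm{\sup_nA_1\cdots A_n\delta_0}_p\geq k^{1/p}/2$ almost surely.

\end{document}
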